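\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\lh}{(-\Delta)^{1/2}}
\newcommand{\lqu}{(-\Delta)^{1/4}}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\En}{E_{\rm neck}}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf Sharp Quantization of Horizontal Half-Harmonic Maps beyond the $L^1$ Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Da Lio, Laurain and Rivi\`ere proved energy quantization for sequences $u_k$ of horizontal $1/2$-harmonic maps of bounded energy such that $\lh u_k$ is bounded in $L^1(\R)$. They asked whether the second bound follows from the first. We show that it does not, and we determine what happens without it. The energy controls $\lh u_k$ in the Lorentz space $L^{1,2}(\R)$, and in no space $L^{1,q}(\R)$ with $q<2$. A bound in $L^{1,q}(\R)$ for any $q<2$ implies quantization. Under the energy bound alone we prove an energy identity with an explicit neck term, and we give a necessary and sufficient condition for this term to vanish. Explicit Legendrian curves in $\R^4$ show that it can take any positive value.
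\end{abstract}

\tableofcontents

\section{Introduction}

Let $P_T\colon\R^m\to M_m(\R)$ be a field of orthogonal projections and let $P_N=I_m-P_T$. We assume that the field of reflections $\Sigma:=P_T-P_N$ satisfies
\begin{equation}\label{lip}
\|\Sigma(p)-\Sigma(p')\|\le\kappa\,|p-p'|\qquad\mbox{for all }p,p'\in\R^m .
\end{equation}
Following Da Lio and Rivi\`ere \cite{DLR3}, a map $u\in\dot H^{1/2}(\R,\R^m)$ is called {\em horizontal $1/2$-harmonic} if
\begin{equation}\label{eq}
P_N(u)\,u'=0\quad\mbox{and}\quad P_T(u)\lh u=0\qquad\mbox{in }\mathcal D'(\R).
\end{equation}
Its energy is $E(u):=\int_\R|\lqu u|^2dx$.

The notion extends that of $1/2$-harmonic maps into a closed submanifold \cite{DLR1,DLR2}. For those maps energy quantization is well understood. We refer to Da Lio \cite{DL} and Laurain and Petrides \cite{LP} for spheres, and to Jost, Liu and Zhu \cite{JLZ}, who also prove the no-neck property, for general free boundaries.

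For general distributions, the best result we know is due to Da Lio, Laurain and Rivi\`ere \cite[Theorem 1.2]{DLLR}. They consider $C^1$ distributions with bounded derivative and solutions $u_k\in H^{1/2}(\R)$ of \eqref{eq} such that
\begin{equation}\label{old}
E(u_k)\le C,\qquad\|\lh u_k\|_{L^1(\R)}\le C .
\end{equation}
They show that a subsequence converges away from finitely many points. Moreover, once the limit and finitely many rescaled bubbles are subtracted, $\lqu$ of the remainder tends to zero in $L^2_{loc}(\R)$. They leave open whether the inequality
\begin{equation}\label{open}
\|\lh u\|_{L^1(\R)}\le C\,E(u),
\end{equation}
which they prove for closed submanifolds, holds for general distributions.

In this paper we study sequences which satisfy only the first bound in \eqref{old}. Each map is taken in the same class as in \eqref{old}.

\begin{Definition}
A horizontal $1/2$-harmonic map $u$ is {\bf regular} if $\lh u\in L^1(\R)$.
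\end{Definition}

This condition is purely qualitative. By Theorem \ref{th-reg} below, it means that $u$ is $C^1$ on the circle $\R\cup\{\infty\}$. Our first result is the sharp substitute for \eqref{open}. Recall that $L^1=L^{1,1}\subset L^{1,q}\subset L^{1,2}$ for $1\le q\le2$, and that $L^{2,2}=L^2$.

\begin{Theorem}\label{th-est}
Every regular horizontal $1/2$-harmonic map satisfies
\begin{equation}\label{L12}
\|\lh u\|_{L^{1,2}(\R)}\le C\kappa\,E(u),
\end{equation}
where $C$ is an absolute constant.
\end{Theorem}

Our main result is the following.

\begin{Theorem}\label{th-main}
Let $u_k$ be regular horizontal $1/2$-harmonic maps with $\sup_kE(u_k)<\infty$. Up to a subsequence, there is a finite or countable family of maps $u^j_\infty\in\dot H^{1/2}(\R,\R^m)$, $j=0,1,\dots$, together with points $x_k^j\in\R$ and scales $r_k^j>0$, such that $(x_k^0,r_k^0)=(0,1)$,
\begin{equation}\label{orth}
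\frac{r_k^j}{r_k^{j'}}+\frac{r_k^{j'}}{r_k^j}+\frac{|x_k^j-x_k^{j'}|}{r_k^j}\to\infty\qquad\mbox{for }j\ne j',
\end{equation}
and the following statements hold.
\begin{enumerate}
\item For each $j$ there are a finite set $S^j\subset\R$ and constants $c_k^j\in\R^m$ such that
\[
u_k(x_k^j+r_k^j\,\cdot)-c_k^j\to u^j_\infty\qquad\mbox{in }C^1_{loc}(\R\setminus S^j),
\]
and $\lqu$ of these maps converges locally uniformly in $\R\setminus S^j$. The map $u^j_\infty$ is horizontal $1/2$-harmonic for the distribution $\lim_kP_T(\cdot+c_k^j)$, and it is non-constant if $j\ge1$. If $u_k$ is bounded in $L^\infty$, then $c_k^j=0$.

\item Set $e_k^J:=u_k-\sum_{j\le J}u^j_\infty((\cdot-x_k^j)/r_k^j)$. Let $1\le q\le2$ and assume that
\begin{equation}\label{hyp}
\sup_k\|\lh u_k\|_{L^{1,q}(\R)}<\infty,
\end{equation}
which is automatic for $q=2$. Then for every $s\in(q,\infty)$
\begin{equation}\label{rem}
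\lim_{J\to\infty}\limsup_{k\to\infty}\Big(\|\lqu e_k^J\|_{L^{2,s}(\R)}+\|(e_k^J)'\|_{L^{1,s}(\R)}\Big)=0 .
\end{equation}
In particular, if \eqref{hyp} holds for some $q<2$, then the remainder tends to zero in $\dot H^{1/2}(\R)$ and $\lim_kE(u_k)=\sum_jE(u^j_\infty)$.

\item If \eqref{hyp} holds with $q=1$, then the family is finite and every $u^j_\infty$ is regular.
\end{enumerate}
\end{Theorem}

In \eqref{rem}, $(e_k^J)'$ is the pointwise derivative, which exists outside a finite set. For a finite family, the limit in $J$ means that the sum runs over the whole family.

When no bound other than that on the energy is assumed, the energy lost in the necks can be computed from the antisymmetric part of $u_k$. We set
\[
D_u(x,t):=|u(x+t)-u(x-t)|,\qquad \En:=\lim_{k\to\infty}E(u_k)-\sum_jE(u^j_\infty).
\]

\begin{Theorem}\label{th-id}{\bf [Energy identity]}
In the setting of Theorem \ref{th-main}, without assuming \eqref{hyp} for any $q<2$, we have $\En=\lim_J\lim_kE(e_k^J)$. Moreover there are finitely many sequences of points $a_k^l\in\R$ and radii $0<\rho_k^l<R_k^l\le\infty$ such that
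\begin{equation}\label{defect}
\En=\frac2\pi\lim_{\delta\to0}\limsup_{k\to\infty}\sum_l\int_{\rho_k^l}^{R_k^l}\min\big(D_{u_k}(a_k^l,t),\delta\big)^2\,\frac{dt}t .
\end{equation}
Quantization holds, that is $\En=0$, if and only if along the subsequence
\begin{equation}\label{iff}
\lim_{\delta\to0}\limsup_{k\to\infty}\ \sup_{x\in\R}\int_0^\infty\min\big(D_{u_k}(x,t),\delta\big)^2\,\frac{dt}t=0 .
\end{equation}
\end{Theorem}

All the exponents above are optimal.

\begin{Theorem}\label{th-opt}
Let $2\le n\le m-2$. There is a $C^\infty$ distribution of rank $n$ on $\R^m$, constant outside a compact set, with the following property. For every $q\in[1,2]$ there are smooth regular horizontal $1/2$-harmonic maps $u_k\in H^{1/2}(\R)$, bounded in energy and in $L^\infty$, which satisfy \eqref{hyp} and for which \eqref{rem} fails with $s=q$. Moreover:
\begin{enumerate}
\item For $q=2$, $\En$ is any prescribed positive number, and $\|\lh u_k\|_{L^{1,q'}}\to\infty$ for every $q'\in[1,2)$. No finite family of rescaled maps makes $\lqu$ of the remainder tend to zero in $L^2_{loc}(\R)$.
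\item For $q=1$ there is exactly one bubble, and its image is at positive distance from the image of $u^0_\infty$.
\end{enumerate}
\end{Theorem}

We make some comments on these results.

{\bf 1.} Theorem \ref{th-main} contains \cite[Theorem 1.2]{DLLR}. Indeed \eqref{old} is the case $q=1$. In that case $u_k\in H^{1/2}(\R)$ is bounded in $L^\infty$, because $|u_k'|=|\lh u_k|$ by \eqref{conf} below. Bubbles with $|x_k^j|+r_k^j\to\infty$ do not contribute in $L^2_{loc}$, and the others have $r_k^j\to0$. Even for $q=1$ our conclusion is stronger: the convergence holds on the whole line, and in $L^{2,s}$ for every $s>1$.

{\bf 2.} Theorem \ref{th-opt} disproves \eqref{open}, and it shows that the second bound in \eqref{old} cannot simply be deleted. The counter-example in \cite[Section 5]{DLLR} concerns linear Schr\"odinger systems and does not decide these questions. Part 2 of Theorem \ref{th-opt} shows that the no-neck property of \cite{JLZ} does not extend to distributions, even under \eqref{old}. Our positive results hold in every rank, but we do not know whether they are optimal in ranks $1$ and $m-1$.

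{\bf 3.} Part 3 of Theorem \ref{th-main} is special to $q=1$. In Proposition \ref{pr-inf} we construct a sequence which satisfies \eqref{hyp} for every $q>1$ and has infinitely many discontinuous bubbles.

{\bf 4.} Lemma \ref{lm-HL} and \eqref{conf} give $\|\lqu u\|_{L^{2,1}}\le C\|\lh u\|_{L^1}$ for regular maps. This provides, under \eqref{old}, the global $L^{2,1}$ bound which was missing in \cite{DLLR}.

{\bf 5.} It is stated in \cite[Theorem 1.1]{DLR3}, and used in \cite{DLLR}, that every solution of \eqref{eq} in $H^{1/2}(\R)$ is H\"older continuous. This does not hold in such generality. We therefore use neither that statement nor its consequences, and prove the following result instead.

\begin{Theorem}\label{th-reg}
For a horizontal $1/2$-harmonic map $u$ the following are equivalent:
\begin{itemize}
\item[(a)] $u$ is regular;
\item[(b)] $u$ is $C^{0,\delta}$ on $\R\cup\{\infty\}\simeq S^1$ for some $\delta>1/2$;
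\item[(c)] $u$ is $C^{1,\alpha}$ on $\R\cup\{\infty\}$ for every $\alpha<1$.
\end{itemize}
On the other hand, there is a real analytic line field on $\R^2$ with bounded derivative for which \eqref{eq} has an unbounded solution in $H^{1/2}(\R)$.
\end{Theorem}

This example does not affect the regularity of $1/2$-harmonic maps into closed submanifolds, nor the results of \cite{DLR3} in dimension two.

\subsection{The strategy of the proof}

Let $U$ be the harmonic extension of $u$. The equations \eqref{eq} form a Riemann--Hilbert condition for the holomorphic map $f=2\partial_zU$. A reflection, in the spirit of \cite{Sche,JLZ}, extends $f$ to a map $\tilde f$ on $\C$ with $|\db\tilde f|\le\kappa|\tilde f|^2$.

{$\bullet$} For regular maps this inequality gives an $\eps$-regularity estimate. We turn it into a pointwise bound of $f$ by the inverse distance to at most $C\kappa^2E(u)$ centres. Theorem \ref{th-est} follows by rearrangement.

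{$\bullet$} We extract the bubbles as in a profile decomposition \cite{Ge}. By the pointwise bound, what is left of $f$ is small in $L^{1,\infty}(\R)$, and we interpolate with \eqref{hyp}. The use of a small weak norm against a bounded strong one goes back to Lin and Rivi\`ere \cite{LiR}.

{$\bullet$} The Cauchy formula shows that $\pi|z-x|\,|\nabla U(z)|$ equals $\sqrt2\,D_u(x,|z-x|)$ up to a summable error. This is related to the angular estimates of \cite{LR} and to the balance between symmetric and antisymmetric parts found in \cite{DLLR}. It leads to Theorem \ref{th-id}.

Geometrically, a neck is a thin ribbon bounded by two horizontal curves, and $D_u$ is its width. A ribbon of width $\eps$ and length $1/\eps$ carries energy of order one. Our counter-examples are explicit discs containing such ribbons.

\subsection{Definitions and Notations}

Elements of $\dot H^{1/2}$ are functions with finite Gagliardo seminorm, not classes modulo constants. The products in \eqref{eq} are defined by the duality between $H^{1/2}$ and $H^{-1/2}$.

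If $h^*$ is the decreasing rearrangement of $|h|$, we set
\[
\|h\|_{L^{p,q}}:=\|t^{1/p}h^*(t)\|_{L^q(dt/t)} .
\]
We refer to \cite{Gra} for Lorentz spaces, and to \cite{Gar} for Hardy spaces and maximal functions.

We write $z=x+iy$, $\C_\pm=\{\pm y>0\}$ and $B^+=B\cap\C_+$. Integrals over planar sets are taken with respect to area. With $U$ the Poisson extension of $u$, we set
\[
g:=\lh u,\qquad f:=\partial_xU-i\partial_yU\colon\C_+\to\C^m .
\]
The map $f$ is holomorphic, its boundary value is $u'+ig$, and $\int_{\C_+}|f|^2=E(u)$. By the Fourier transform,
\begin{equation}\label{quarter}
\lqu u(x)=\frac1{\sqrt\pi}\int_0^\infty\im f(x+iy)\,\frac{dy}{\sqrt y}.
\end{equation}

The Cauchy transform of a finite measure $\nu$ is $\mathcal C\nu(z)=\frac1\pi\int\frac{d\nu(\zeta)}{z-\zeta}$. It satisfies $\db\mathcal C\nu=\nu$ and $\|\mathcal C\nu\|_{L^{2,\infty}}\le C\|\nu\|$. If $h\in L^2(\C)$ and $\db h=\nu$, then $h=\mathcal C\nu$, because the difference is an entire function in $L^{2,\infty}$.

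Replacing $u$ by $\kappa u$ and $P_T$ by $P_T(\cdot/\kappa)$, we assume in Sections 2--4 that $\kappa=1$.

\medskip
The paper is organized as follows. Section 2 contains the reflection and the regularity theory. In Section 3 we prove Theorem \ref{th-est} and the asymptotic development of the gradient. Theorems \ref{th-main} and \ref{th-id} are proved in Section 4. The counter-examples are in Section 5.

\section{Preliminary results on the reflected system}

Suppose that $\psi_n\to\psi$ in $H^{1/2}$ and a.e., with a uniform bound and a common compact support. Then $P_T(u)\psi_n\to P_T(u)\psi$ in $H^{1/2}$ by dominated convergence. Hence \eqref{eq} may be tested with any bounded compactly supported $\psi\in H^{1/2}$.

\begin{Lemma}[Point removability]\label{lm-rem}
Let $u\in\dot H^{1/2}$ and let $S\subset\R$ be finite. If \eqref{eq} holds in $\mathcal D'(\R\setminus S)$, then it holds in $\mathcal D'(\R)$. If the restriction of $g$ to $\R\setminus S$ is an integrable function, then $g\in L^1(\R)$.
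\end{Lemma}

{\bf Proof.} Points have zero capacity. So there are smooth functions $0\le\chi_n\le1$, vanishing near $S$, with $\chi_n\to1$ a.e.\ and $\|\chi_n\|_{\dot H^{1/2}}\to0$. For $\varphi\in C_c^\infty(\R)$ we have $\chi_n\varphi\to\varphi$ in $H^{1/2}$. Both statements follow by testing with $\chi_n\varphi$.\qed

By this lemma and conformal invariance, $u(-1/x)$ solves \eqref{eq} whenever $u$ does, and it is regular whenever $u$ is.

Let $X$ be a bounded real matrix field in $W^{1,2}_{loc}(\overline{\C_+})$. We denote by $h^\dagger(z):=\overline{h(\bar z)}$ the conjugate reflection of $h$, and by $\delta_\R$ the length measure on $\R$. Stokes' formula gives
\begin{equation}\label{jump}
\begin{split}
\db\,(Xf\one_{\C_+})&=(\db X)f\one_{\C_+}+\tfrac i2X(u'+ig)\,\delta_\R,\\
\db\,(Xf\one_{\C_+})^\dagger&=\big((\db X)f\one_{\C_+}\big)^\dagger-\tfrac i2X(u'-ig)\,\delta_\R .
\end{split}
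\end{equation}

\begin{Lemma}[Reflection]\label{lm-refl}
Let $u$ solve \eqref{eq}. Set $\tilde f:=f$ in $\C_+$ and $\tilde f:=(\Sigma(U)f)^\dagger$ in $\C_-$. Then $|\tilde f(\bar z)|=|\tilde f(z)|$ and $\int_\C|\tilde f|^2=2E(u)$. Moreover $\db\tilde f$ is an integrable function on $\C$, and
\begin{equation}\label{dbar}
|\db\tilde f|\le|\tilde f|^2 .
\end{equation}
\end{Lemma}

{\bf Proof.} We apply \eqref{jump} with $X=I_m$ and $X=\Sigma(U)$. The terms carried by $\R$ add up to $i\,(P_N(u)u'+iP_T(u)g)\delta_\R=0$. By \eqref{lip}, $|\db(\Sigma(U))f|\le|f|^2$.\qed

{\bf Proof of the equivalences in Theorem \ref{th-reg}.}
Clearly (c) implies (b). It also implies that $f$ is continuous on $\overline{\C_+}$ and $f=O(|z|^{-2})$, which gives (a).

Suppose that $f\in L^p_{loc}(\overline{\C_+})$ for some $p>2$. By \eqref{dbar}, $\tilde f\in W^{1,p/2}_{loc}(\C)$. After finitely many Sobolev embeddings, $\tilde f\in W^{1,p}_{loc}(\C)$ for all $p<\infty$, so $u\in C^{1,\alpha}_{loc}(\R)$. The point at infinity is treated by considering $u(-1/x)$. Under (b) we have $|f|\le Cy^{\delta-1}$ locally, so (b) implies (c). It remains to show that (a) implies $f\in L^3_{loc}(\overline{\C_+})$.

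\medskip
{\bf Step 1: $P_N(U)f\in L^{2,1}(\C_+)$.} This is a counterpart of \cite[Proposition 4.2]{DLLR} for the extension. By \eqref{jump},
\begin{equation}\label{cauchy}
f(z)=\frac1\pi\int_\R\frac{g(s)}{s-z}\,ds\qquad\mbox{in }\C_+ .
\end{equation}
Since $P_N(u)(u'+ig)=ig$, we also have
\[
\psi:=P_N(U)f\one_{\C_+}=\mathcal C\big(\mu-\tfrac12g\delta_\R\big),\qquad\mu:=\db(P_N(U))f\one_{\C_+},\qquad|\mu|\le|f|^2 .
\]
In $\C_+$ we write $\psi=K+H$ with
\[
K(z)=\frac1\pi\int_{\C_+}\Big(\frac1{z-\zeta}-\frac1{z-\bar\zeta}\Big)\mu(\zeta).
\]
Then $H$ is holomorphic. Subtracting $\psi(\bar z)=0$ from $H(z)$ we get
\[
H(z)=-\frac{2i}\pi\int_{\C_+}\frac{\im(z+\zeta)}{|z-\bar\zeta|^2}\,\mu(\zeta)+\frac i\pi\int_\R\frac{y}{|z-s|^2}\,g(s)\,ds .
\]
Hence $\sup_y\int|H(x+iy)|dx<\infty$, and the nontangential maximal function $H^\sharp$ belongs to $L^1(\R)$. The set $\{|H|>\lambda\}$ lies in the tents over the components of $\{H^\sharp>\lambda\}$. Its area is thus at most $|\{H^\sharp>\lambda\}|^2$, and $H\in L^{2,1}(\C_+)$.

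To estimate $K$ we bound $|f(\zeta)|^2$ by its mean on $B(\zeta,\im\zeta/2)$ and use Fubini's theorem:
\[
|K(z)|\le\frac2\pi\int_{\C_+}\frac{\im\zeta\;|f(\zeta)|^2}{|z-\zeta||z-\bar\zeta|}\le C\int_{\C_+}\frac{\im\zeta}{|z-\bar\zeta|^2}\,|f(\zeta)|^2 .
\]
The last kernel has a finite $L^{2,1}(\C_+)$ norm in $z$, independent of $\zeta$. Hence $K\in L^{2,1}(\C_+)$.

\medskip
{\bf Step 2: Coulomb frame.} We use H\'elein's method \cite[Chapter 4]{He}; see also \cite{Sh}. Let $P=P_T(U)$ and $P^\perp=P_N(U)$. Identify $\C_+$ conformally with the unit disc $\D$. For $Q\in W^{1,2}(\D,SO(m))$ consider the antisymmetric $1$-form
\[
\omega:=(PQ)^t\,d(PQ)+(P^\perp Q)^t\,d(P^\perp Q)=Q^tdQ+Q^t(P\,dP+P^\perp dP^\perp)Q .
\]
By the direct method some $Q$ minimizes $\int|\omega|^2$. The variations $Qe^{t\varphi}$, $\varphi\in C^\infty(\overline\D,so(m))$, show that $\omega$ is orthogonal to all gradients. So $\omega=*d\xi$ with $\xi\in W^{1,2}_0(\D)$.

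By the first expression of $\omega$, $\Delta\xi$ is a finite sum of Jacobians of $W^{1,2}(\D)$ functions. A solution in $W_0^{1,2}(\D)$ of such an equation has its gradient in $L^{2,1}(\D)$, see \cite[Theorem 3.4.1]{He}. Returning to $\C_+$, we set
\[
f_T:=Q^tPf,\qquad f_N:=Q^tP^\perp f,\qquad\beta:=|\omega|+|f_N|\in L^{2,1}_{loc}(\overline{\C_+}).
\]
Since $P\,dP=dP\,P^\perp$ and $P^\perp dP^\perp=-dP\,P$, in $\C_+$ we have
\[
\db f_T=\mu_T:=-\omega_{\bar z}f_T+Q^t(\db P)Qf_N,\qquad\db f_N=\mu_N:=-\omega_{\bar z}f_N-Q^t(\db P)Qf_T .
\]
We extend $f_T$ to $\C_-$ by $f_T^\dagger$, and $f_N$ by $-f_N^\dagger$. By \eqref{jump} and \eqref{eq}, their $\db$ derivatives have no part carried by $\R$.

By \eqref{lip}, at almost every point $\db P$ is a linear combination of the components of $\bar f$ with bounded {\em real} matrix coefficients. Therefore $|\mu_T|\le C\beta|f|$ and $\mu_N=\mu'+\mu''$, where
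\begin{equation}\label{split}
|\mu'|\le C\beta|f|+C[f,f_T],\qquad\mu''\mbox{ is real},\qquad|\mu''|\le C|f|^2 .
\end{equation}
Here $[\xi,\eta]:=\sum_{a,b}|\im(\overline{\xi^a}\eta^b)|$ for $\xi,\eta\in\C^m$.

\medskip
{\bf Step 3: Decay.} For $x_0\in\R$ let $M(r):=\|f\|_{L^{2,\infty}(B^+(x_0,r))}$ and
\[
\eps(r):=\|\beta\|_{L^{2,1}(B^+(x_0,r))}+\|f\|_{L^2(B^+(x_0,r))}+\|g\|_{L^1(x_0-r,x_0+r)} .
\]
As $r\to0$, $\eps(r)\to0$ locally uniformly in $x_0$. We claim that
\begin{equation}\label{decay}
M(\theta r)\le C(\theta+\eps(r))\,M(r)\qquad\mbox{if }\theta\le1/4\mbox{ and }\eps(r)\le1 .
\end{equation}
By scaling we take $x_0=0$ and $r=1$, and we write $M$, $\eps$, $B_t$ for $M(1)$, $\eps(1)$, $B(0,t)$.

{\em Estimate of $f_T$.} We have $\|\beta f\|_{L^1(B_1^+)}\le C\eps M$. In $B_1$ we write $f_T=\phi_T+h_T$, where
\[
\phi_T(z)=\frac1\pi\int_{B_1^+}\Big(\frac{\mu_T(\zeta)}{z-\zeta}+\frac{\overline{\mu_T(\zeta)}}{z-\bar\zeta}\Big).
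\]
Then $\|\phi_T\|_{L^{2,\infty}}\le C\eps M$. The map $h_T$ is holomorphic, so $|h_T|\le CM$ in $B_{1/2}$.

{\em Estimate of $[f,f_T]$.} This is a Jacobian term without Dirichlet condition, to which Wente's estimate does not apply in general \cite{DLP,Hi}. We use instead that for $s\in\R$, $\zeta\in\C_+$ and $c\in\C$
\begin{equation}\label{kernel}
\int_\C\Big|\im\Big(\frac1{\bar z-s}\Big(\frac c{z-\zeta}+\frac{\bar c}{z-\bar\zeta}\Big)\Big)\Big|\le C|c| .
\end{equation}
To prove \eqref{kernel} we may take $s=0$ and $|\zeta|=1$. The integral over $B_2$ is then at most $C|c|$. For $|z|\ge2$ the product equals $2\re c/|z|^2+O(|c||z|^{-3})$, and the first term is real.

Let $f=f_1+f_2$, where $f_1$ is the part of \eqref{cauchy} coming from $|s|<1$. Then $\|f_1\|_{L^{2,\infty}}\le C\eps$. The map $f_2$ extends holomorphically to $B_1$ with $f_2=f_2^\dagger$, so $|f_2|\le C\eps$ in $B_{1/2}$. Since $g$ is real, \eqref{kernel} gives
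\[
\int_{B_{1/2}^+}[f,f_T]\le C\|g\|_{L^1(-1,1)}\|\mu_T\|_{L^1(B_1^+)}+C\int_{B_{1/2}^+}\big(|f_2||\phi_T|+|f||h_T|\big)\le C\eps M .
\]

{\em Estimate of $f_N$.} In $B_{1/2}$ we write $f_N=\phi_N+h_N$, where $h_N$ is holomorphic and
\[
\phi_N(z)=\frac1\pi\int_{B_{1/2}^+}\Big(\frac{\mu_N(\zeta)}{z-\zeta}-\frac{\overline{\mu_N(\zeta)}}{z-\bar\zeta}\Big).
\]
By \eqref{split}, the contribution of $\mu'$ has $L^{2,\infty}$ norm at most $C\eps M$. The mean value inequality gives $\im\zeta\,|f(\zeta)|\le C\eps$ in $B_{1/2}^+$. As $\mu''$ is real, its contribution at $z\in\C_+$ is at most
\[
C\eps\int_{B_1^+}\frac{|f(\zeta)|}{|z-\zeta||z-\bar\zeta|}.
\]
This symmetric kernel maps $y^{-a}$ to $C_ay^{-a}$ for $0<a<1$. By Schur's test it is bounded on $L^p(\C_+)$ for $1<p<\infty$, and by interpolation on $L^{2,\infty}(\C_+)$. Thus $\|\phi_N\|_{L^{2,\infty}}\le C\eps M$, and $|h_N|\le CM$ in $B_{1/4}$. This proves \eqref{decay}.

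\medskip
Finally we fix $\theta$ with $2C\theta\le\theta^{3/4}$ and iterate \eqref{decay} for the radii with $\eps(r)\le\theta$. We get $M(r)\le Cr^{3/4}$, locally uniformly in $x_0$. By the mean value inequality $|f|\le Cy^{-1/4}$ locally. Hence $f\in L^3_{loc}(\overline{\C_+})$.\qed

The extension of a regular map is conformal, as observed in \cite{DLR3}. Indeed $f\cdot f=\sum_a(f^a)^2$ is holomorphic, continuous up to $\R$ and $O(|z|^{-4})$. It is real on $\R$, because $u'\cdot g=0$. By Schwarz reflection and Liouville's theorem,
\begin{equation}\label{conf}
f\cdot f=0\ \mbox{ in }\C_+,\qquad\mbox{and so}\qquad|f|=\sqrt2\,|u'|=\sqrt2\,|g|\ \mbox{ on }\R .
\end{equation}

\section{A priori estimates}

\subsection{The $L^{1,2}$ estimate}

The first lemma is proved by the classical point selection argument, see \cite{Scho}. We set $\eps_0:=2^{-11}$.

\begin{Lemma}[$\eps$-regularity]\label{lm-eps}
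Let $u$ be regular. If $\int_{B(z_0,r)}|\tilde f|^2\le\eps_0$, then
\[
r|\tilde f(z_0)|\le4\|\tilde f\|_{L^2(B(z_0,r))}.
\]
In particular $2E(u)>\eps_0$ unless $u$ is constant.
\end{Lemma}

{\bf Proof.} Take $z_0=0$ and $r=1$, and set $\eta=\|\tilde f\|_{L^2(B_1)}<1/32$. The map $\tilde f$ is continuous by Theorem \ref{th-reg}. Let $z_1$ maximize $(1-|z|)|\tilde f(z)|$ on $\overline{B_1}$; we may assume that the maximum is positive. Set $A=|\tilde f(z_1)|$ and $t_1=(1-|z_1|)/2$. Then $|\tilde f|\le2A$ in $B(z_1,t_1)$.

The Cauchy--Pompeiu formula, averaged over radii, and \eqref{dbar} give
\[
A\le\eta/t+8A^2t\qquad\mbox{for }0<t\le t_1 .
\]
If $16At_1\ge1$, the choice $t=1/(16A)$ gives $\eta\ge1/32$, which is false. So $16At_1<1$, and the choice $t=t_1$ gives $|\tilde f(0)|\le2At_1\le4\eta$. The last statement follows by letting $r\to\infty$.\qed

\begin{Proposition}\label{pr-weight}
Let $u$ be regular and non-constant. There are $N\le2E(u)/\eps_0$ pairs $(a^l,\rho^l)\in\R\times(0,\infty)$ such that the function $d(z):=\min_l\,(|z-a^l|+\rho^l)$ satisfies
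\begin{equation}\label{weight}
d(z)\,|f(z)|\le C\,\|\tilde f\|_{L^2(B(z,d(z)/7))}\qquad\mbox{for all }z\in\overline{\C_+}.
\end{equation}
The estimate remains true if further pairs are added to the list.
\end{Proposition}

{\bf Proof.} For $x\in\R$ define $\varrho(x)>0$ by $\int_{B(x,\varrho(x))}|\tilde f|^2=\eps_0$. The function $\varrho$ is $1$-Lipschitz and tends to $\infty$ at infinity.

We choose the points inductively. The point $a^l$ minimizes $\varrho$ among those $x$ whose open ball $B(x,\varrho(x))$ is disjoint from the balls already chosen, and $\rho^l:=\varrho(a^l)$. The process stops after at most $2E(u)/\eps_0$ steps. Given $x\in\R$, let $l$ be the first index such that $B(a^l,\rho^l)$ meets $B(x,\varrho(x))$. Then $\rho^l\le\varrho(x)$, and hence $d(x)\le3\varrho(x)$. This inequality is preserved when pairs are added.

Let $z=x+iy$. If $y\ge d(z)/7$, then \eqref{weight} is the mean value inequality. Otherwise $d(x)\ge6d(z)/7$, so that
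\[
B(z,d(z)/7)\subset B(x,2d(z)/7)\subset B(x,\varrho(x)),
\]
and Lemma \ref{lm-eps} applies.\qed

{\bf Proof of Theorem \ref{th-est}.} We may assume that $u$ is non-constant. If $|x-z|<d(x)/7$, then $d(x)$ is comparable to $d(z)$. So \eqref{weight} and Fubini's theorem give
\[
\int_\R d\,|f|^2dx\le C\int_\R\frac{dx}{d(x)}\int_{B(x,d(x)/7)}|\tilde f|^2\le CE(u).
\]
On the other hand,
\begin{equation}\label{meas}
|\{x\in\R:\ d(x)<t\}|\le2Nt .
\end{equation}
Hence $\int_Ad\,dx\ge\int_0^{|A|}\frac t{2N}dt$ for every measurable $A\subset\R$. We apply this to $A=\{|f|^2>\lambda\}$ and integrate in $\lambda$:
\[
\|f\|_{L^{1,2}(\R)}^2=\int_0^\infty t\,f^*(t)^2dt\le2N\int_\R d\,|f|^2dx\le CE(u)^2 .
\]
Undoing the normalization $\kappa=1$ gives \eqref{L12}.\qed

\subsection{From $\lh$ to $\lqu$}

The next lemma is a Lorentz space form of the Hardy--Littlewood theorem on fractional integrals of holomorphic functions. It does not use the equation.

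\begin{Lemma}\label{lm-HL}
Let $u\in\dot H^{1/2}$ and let $S\subset\R$ be finite and non-empty. Assume that $f$ extends continuously to $\overline{\C_+}\setminus S$ and that $\dist(z,S)|f(z)|$ is bounded. Then for $1\le s<\infty$
\[
\|\lqu u\|_{L^{2,s}(\R)}\le C_s\|f\|_{L^{1,s}(\R)} .
\]
\end{Lemma}

{\bf Proof.} For $\eta>0$ the function $|f(\cdot+i\eta)|^{1/2}$ is bounded and subharmonic, so it lies below its Poisson integral. By dominated convergence the same holds for $\eta=0$. Therefore the nontangential maximal function satisfies $f^\sharp\le C(\mathcal M|f|^{1/2})^2$, where $\mathcal M$ is the Hardy--Littlewood operator on $\R$. Since $\mathcal M$ is bounded on $L^{2,2s}$, we get $\|f^\sharp\|_{L^{1,s}}\le C\|f\|_{L^{1,s}}$.

Let $h$ be the decreasing rearrangement of $f^\sharp$. We have $|f(x+iy)|\le f^\sharp(x')$ whenever $|x'-x|<y$, and hence $|f(x+iy)|\le\min(f^\sharp(x),h(y))$. Splitting the integral \eqref{quarter} at $y=t$ we obtain
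\[
t^{1/2}(\lqu u)^*(t)\le2t\,h(t)+\int_t^\infty\Big(\frac ty\Big)^{1/2}y\,h(y)\,\frac{dy}y .
\]
We conclude by Young's inequality for the measure $dt/t$.\qed

\subsection{Asymptotic development of the gradient}

\begin{Proposition}\label{pr-dev}
Let $u$ be regular and $x_0\in\R$. Then
\begin{equation}\label{dev}
\int_{\C_+}\Big|\,|z-x_0|\,|f(z)|-\frac{\sqrt2}\pi D_u(x_0,|z-x_0|)\Big|\,\frac1{|z-x_0|^2}\le CE(u).
\end{equation}
Consequently, for every measurable $G\subset(0,\infty)$ and every $\delta>0$,
\begin{equation}\label{trunc}
\Big|\int_{\{z\in\C_+:\,|z-x_0|\in G\}}\min\Big(|f|,\frac{\sqrt2\,\delta}{\pi|z-x_0|}\Big)^2-\frac2\pi\int_G\min(D_u(x_0,t),\delta)^2\frac{dt}t\Big|\le C\delta E(u).
\end{equation}
\end{Proposition}

{\bf Proof.} Take $x_0=0$. Since $\tilde f=\mathcal C(\db\tilde f)$, we can write $z\tilde f(z)=b(|z|)+\eta(z)$ with
\[
b(t)=\frac1\pi\int_{B(0,t)}\db\tilde f,\qquad\eta(z)=\frac1\pi\int_\C\Big(\frac z{z-\zeta}-\one_{\{|\zeta|<|z|\}}\Big)\db\tilde f(\zeta).
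\]
The last kernel is integrable in $z$ against $|z|^{-2}$, and the integral does not depend on $\zeta\neq0$. So $\int_\C|\eta||z|^{-2}\le CE(u)$ by \eqref{dbar}.

In polar coordinates $z=te^{i\theta}$ we have $zf=t\partial_tU-i\partial_\theta U$. Hence
\[
u(t)-u(-t)=\int_0^\pi\im(zf)\,d\theta,\qquad|zf|=\sqrt2\,|\im(zf)|,
\]
where the second identity follows from \eqref{conf}. Thus $|zf|/\sqrt2$ differs from $|\im b|$ by at most $|\eta|$, and $D_u(0,t)/\pi$ differs from $|\im b(t)|$ by at most the mean of $|\eta|$ on the half circle. This gives \eqref{dev}.

The estimate \eqref{trunc} follows because $\tau\mapsto\min(\tau,\delta)^2$ is $2\delta$-Lipschitz on $[0,\infty)$.\qed

\section{Compactness and Quantization}

In this section constants may depend on $\sup_kE(u_k)$. We pass to a subsequence such that $E(u_k)$ converges and the number $N$ in Proposition \ref{pr-weight} does not depend on $k$; for constant maps we take $N=0$. We add the pair $(a_k^0,\rho_k^0)=(0,1)$ and call $d_k$ the resulting function. It is $1$-Lipschitz and satisfies
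\[
d_k(x+iy)\ge\max(y,d_k(x)),\qquad d_k|\tilde f_k|\le C .
\]

{\bf Proof of Theorem \ref{th-main}.}

{\bf Step 1: Limit at a given scale.} Let $(x_k^j,r_k^j)$ satisfy $d_k(x_k^j)\le r_k^j$, as $(0,1)$ does. Along a subsequence, the rescaled pairs $((a_k^l-x_k^j)/r_k^j,\rho_k^l/r_k^j)$ converge or go to infinity. So $d_k(x_k^j+r_k^j\cdot)/r_k^j$ converges locally uniformly to a function $d^j$ of the same form, in which some radii may vanish. Its zero set $S^j$ is a finite subset of $\R$.

By \eqref{dbar}, the maps $r_k^j\tilde f_k(x_k^j+r_k^j\cdot)$ are bounded in $W^{1,p}_{loc}(\C\setminus S^j)$ for all $p<\infty$. Along a subsequence they converge locally uniformly in $\C\setminus S^j$, and weakly in $L^2(\C)$. We call $f^j$ the limit, restricted to $\overline{\C_+}\setminus S^j$. It satisfies $d^j|f^j|\le C$.

If $U_k(x_k^j+ir_k^j)$ is bounded we set $c_k^j=0$. Otherwise we let $c_k^j$ be this value. Along a further subsequence, $P_T(\cdot+c_k^j)$ converges locally uniformly to a distribution satisfying \eqref{lip}, and $U_k(x_k^j+r_k^j\cdot)-c_k^j$ converges in $C^1_{loc}(\overline{\C_+}\setminus S^j)$. The limit is harmonic with finite energy, so it is the Poisson extension of its trace $u^j_\infty$.

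This trace solves \eqref{eq}, for the limit distribution, pointwise in $\R\setminus S^j$. By Lemma \ref{lm-rem} it solves it in $\R$. The convergence of $\lqu$ follows from \eqref{quarter} and the bound $|f_k|\le C/y$.

For $\Lambda>1$ we define the bubble region
\[
K_k^j(\Lambda):=\{z\in\overline{\C_+}:\ |z-x_k^j|\le\Lambda r_k^j,\ d_k(z)\ge r_k^j/\Lambda\}.
\]
After rescaling, and for large $k$, it lies in a fixed compact subset of $\overline{\C_+}\setminus S^j$. If $\Lambda$ is large, it also contains any given compact subset of $\overline{\C_+}\setminus S^j$. Therefore
\begin{equation}\label{bubbleE}
\limsup_k\int_{K_k^j(\Lambda)}|f_k|^2\le E(u^j_\infty),\qquad\lim_{\Lambda\to\infty}\liminf_k\int_{K_k^j(\Lambda)}|f_k|^2=E(u^j_\infty).
\end{equation}
On $K_k^j(\Lambda)$ we have $r_k^j/\Lambda\le d_k\le(\Lambda+1)r_k^j$. So two regions whose scales satisfy \eqref{orth} are disjoint for large $k$.

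\medskip
{\bf Step 2: Extraction of the bubbles.} Suppose that the scales $j=0,\dots,J$ have been chosen. We set $\mathcal K_k:=\bigcup_{j\le J}K_k^j(\Lambda)$ and
\[
\delta_J:=\lim_{\Lambda\to\infty}\limsup_{k\to\infty}\ \sup_{\overline{\C_+}\setminus\mathcal K_k}d_k|f_k| .
\]
If $\delta_J=0$ we stop. Otherwise there are a subsequence, numbers $\Lambda_k\to\infty$ and points $z_k\notin\bigcup_{j\le J}K_k^j(\Lambda_k)$ with $d_k(z_k)|f_k(z_k)|\ge\delta_J/2$. We take
\[
x_k^{J+1}:=\re z_k,\qquad r_k^{J+1}:=d_k(z_k).
\]
Then $d_k(x_k^{J+1})\le r_k^{J+1}$ and $\im z_k\le r_k^{J+1}$. The new scale satisfies \eqref{orth} with respect to each $j\le J$. If it did not, infinitely many $z_k$ would lie in $K_k^j(\Lambda)$ for a fixed $\Lambda$.

We apply Step 1 to the new scale. Passing to the limit in \eqref{weight} at $z_k$ gives $E(u_\infty^{J+1})\ge c\,\delta_J^2>0$. By \eqref{bubbleE} and disjointness, $\sum_jE(u^j_\infty)\le\lim_kE(u_k)$. Hence, if the process does not stop, $\delta_J\to0$. We pass to a diagonal subsequence, which does not increase any $\delta_J$. This proves part 1.

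\medskip
{\bf Step 3: Estimate of the remainder.} Assume \eqref{hyp}. By \eqref{conf}, $f_k$ is bounded in $L^{1,q}(\R)$. These norms are invariant under our rescalings, so $f^j\in L^{1,q}(\R)$ by Fatou's lemma. We set
\[
f_k^j(z):=\frac1{r_k^j}f^j\Big(\frac{z-x_k^j}{r_k^j}\Big),\qquad F_k^J:=f_k-\sum_{j\le J}f_k^j .
\]
Thus $F_k^J$ is the holomorphic map associated with $e_k^J$. For large $k$, we have on $\R$
\[
F_k^J=f_k\one_{\R\setminus\mathcal K_k}+\sum_{j\le J}(f_k-f_k^j)\one_{K_k^j(\Lambda)}-\sum_{j\le J}f_k^j\one_{\R\setminus K_k^j(\Lambda)} .
\]
The first sum tends to zero in $L^{1,s}$ as $k\to\infty$, by uniform convergence. The second sum tends to zero in $L^{1,s}$ as $k\to\infty$ and then $\Lambda\to\infty$, because $f^j\in L^{1,s}$ and $s<\infty$.

By \eqref{meas}, $\|1/d_k\|_{L^{1,\infty}(\R)}\le2(N+1)$. Hence
\[
\|f_k\one_{\R\setminus\mathcal K_k}\|_{L^{1,s}}\le\|f_k\|_{L^{1,q}}^{q/s}\,\|f_k\one_{\R\setminus\mathcal K_k}\|_{L^{1,\infty}}^{1-q/s}\le C\Big(\sup_{\R\setminus\mathcal K_k}d_k|f_k|\Big)^{1-q/s}.
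\]
We apply the quasi-triangle inequality once, to separate this term from the two sums, and obtain
\[
\limsup_k\|F_k^J\|_{L^{1,s}(\R)}\le C\delta_J^{1-q/s}
\]
with $C$ independent of $J$. Now $(e_k^J)'=\re F_k^J$, and Lemma \ref{lm-HL} applies to $e_k^J$ because $d^j|f^j|\le C$. This proves \eqref{rem}.

By the weak convergence in Step 1, $\langle f_k,f_k^j\rangle_{L^2(\C_+)}\to E(u^j_\infty)$. By \eqref{orth}, $\langle f_k^j,f_k^{j'}\rangle_{L^2(\C_+)}\to0$ for $j\ne j'$. Therefore
\begin{equation}\label{pyth}
\lim_kE(e_k^J)=\lim_kE(u_k)-\sum_{j\le J}E(u^j_\infty).
\end{equation}
If $q<2$ we can take $s=2$ in \eqref{rem}. This completes the proof of part 2.

\medskip
{\bf Step 4: The case $q=1$.} Now $f^j\in L^1(\R)$, so $u^j_\infty$ is regular by Lemma \ref{lm-rem}. By Lemma \ref{lm-eps}, $E(u^j_\infty)>\eps_0/2$ for $j\ge1$. Hence the extraction stops after finitely many steps.\qed

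{\bf Proof of Theorem \ref{th-id}.} The first statement follows from \eqref{pyth}.

{\bf Step 1.} Let $\mathcal E_k(\delta):=\int_{\C_+}\min(|f_k|,\delta/d_k)^2$. We claim that
\begin{equation}\label{Edelta}
\En=\lim_{\delta\to0}\limsup_k\mathcal E_k(\delta).
\end{equation}
Given $\delta>0$, choose $J$ and $\Lambda$ such that $d_k|f_k|\le\delta$ outside $\mathcal K_k$ for large $k$. Then $\mathcal E_k(\delta)\ge\int_{\C_+\setminus\mathcal K_k}|f_k|^2$, and \eqref{bubbleE} gives $\liminf_k\mathcal E_k(\delta)\ge\En$. Conversely, for any $J$ and $\Lambda$,
\[
\mathcal E_k(\delta)\le\int_{\C_+\setminus\mathcal K_k}|f_k|^2+\pi(J+1)\Lambda^4\delta^2 .
\]
We let $k\to\infty$, $\delta\to0$, $\Lambda\to\infty$ and $J\to\infty$ in this order, and use \eqref{bubbleE}.

\medskip
{\bf Step 2: Decomposition into annuli.} We omit the index $k$. For $0\le l,l'\le N$ we set
\[
d_l(z):=|z-a^l|+\rho^l,\qquad\lambda_{ll'}:=|a^l-a^{l'}|+\rho^l+\rho^{l'},\qquad R^l:=\min_{l'<l}\lambda_{ll'},
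\]
with $R^0=\infty$. The numbers $\lambda_{ll'}$ satisfy the triangle inequality, and
\[
|d_l-d_{l'}|\le\lambda_{ll'}\le d_l+d_{l'} .
\]
Let $G^l$ be the set of $t\in(\rho^l,R^l)$ such that no $\lambda_{ll'}$, $0\le l'\le N$, lies in $[t/10,10t]$. The set $(\rho^l,R^l)\setminus G^l$ has $dt/t$-measure at most $C$. Let $\mathcal A^l:=\{z\in\C_+:|z-a^l|\in G^l\}$.

{\em Size of $d$ on $\mathcal A^l$.} Let $z\in\mathcal A^l$ and $t=|z-a^l|$. Since $\lambda_{ll}=2\rho^l<2t$, we have $\rho^l<t/20$. For each $l'$, either $|d_{l'}(z)-d_l(z)|<t/10$ or $d_{l'}(z)>8t$. Hence
\begin{equation}\label{dann}
0.9\,t\le d(z)\le d_l(z)\le1.05\,t .
\end{equation}

{\em The sets $\mathcal A^l$ are disjoint.} For $l'<l$ we have $\lambda_{ll'}\ge R^l>t$, so the second alternative holds. Then $d_{l'}(z)>7d(z)$. By \eqref{dann} applied to $l'$, $z\notin\mathcal A^{l'}$.

{\em The rest of $\C_+$.} Let $z\in\C_+$ and $d=d(z)=d_{l_0}(z)$. Suppose that no $\lambda_{l_0l'}$ lies in $[d/100,100d]$. As $\lambda_{l_0l_0}\le2d$, there is a smallest index $l$ with $\lambda_{l_0l}<d/100$. Then $t=|z-a^l|$ differs from $d$ by at most $d/100$. Each $\lambda_{ll'}$ is either smaller than $d/50$ or larger than $99d$, and the latter holds for all $l'<l$. Thus $t\in G^l$ and $z\in\mathcal A^l$.

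Consequently $\C_+\setminus\bigcup_l\mathcal A^l$ is covered by the sets $\{d=d_l,\ \lambda_{ll'}/100\le d\le100\lambda_{ll'}\}$. The integral of $d^{-2}$ over each of them is bounded by an absolute constant.

\medskip
{\bf Step 3.} We apply \eqref{trunc} with $x_0=a_k^l$ and $G=G_k^l$, and sum over $l$. By Step 2, for $\delta\le1$,
\[
\mathcal E_k(\delta/5)-C\delta\le\frac2\pi\sum_l\int_{\rho_k^l}^{R_k^l}\min(D_{u_k}(a_k^l,t),\delta)^2\frac{dt}t\le\mathcal E_k(\delta)+C\delta .
\]
Together with \eqref{Edelta} this proves \eqref{defect}. In particular \eqref{iff} implies $\En=0$.

Conversely, let $x\in\R$. On $K_k^j(\Lambda)$ we have $|f_k|\le C\Lambda/r_k^j$, and so
\[
\int_{K_k^j(\Lambda)}\min\Big(|f_k|,\frac\delta{|z-x|}\Big)^2\le\delta\int_{K_k^j(\Lambda)}\frac{|f_k|}{|z-x|}\le C\Lambda^2\delta .
\]
By \eqref{trunc} with $G=(0,\infty)$,
\[
\sup_x\frac2\pi\int_0^\infty\min(D_{u_k}(x,t),\delta)^2\frac{dt}t\le\int_{\C_+\setminus\mathcal K_k}|f_k|^2+C(J+1)\Lambda^2\delta .
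\]
Taking limits as in Step 1, we see that the left-hand side of \eqref{iff} is at most $\frac\pi2\En$.\qed

\section{Counter-examples}

All our examples are boundary values of holomorphic maps into $\C$ or $\C^2$. For such maps $\lh u=-iu'$. Suppose that the planes $T=\mbox{Range}(P_T)$ satisfy $T^\perp=iT$ along $u$. Then both equations in \eqref{eq} reduce to $u'\in T(u)$.

\subsection{An unbounded solution}

{\bf End of the proof of Theorem \ref{th-reg}.} On $\C\simeq\R^2$ we take the line field $T(v)=ie^{-i\im v}\,\R$. Let
\[
U(z):=\log\Phi(z),\qquad\Phi(z):=1-i\log\frac{z-1}z .
\]
The map $\Phi$ sends $\C_+$ conformally onto the strip $\{1<\re\Phi<1+\pi\}$. Hence $\int_{\C_+}|U'|^2=\pi\log(1+\pi)$. The trace $u$ is $O(1/|x|)$ at infinity and has $\log\log$ singularities at $0$ and $1$. So $u$ belongs to $H^{1/2}(\R)$ and is unbounded. For $x\ne0,1$ we have
\[
u'(x)=\frac{-ie^{-u(x)}}{x(x-1)}\in T(u(x)).
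\]
By Lemma \ref{lm-rem}, $u$ solves \eqref{eq} in $\mathcal D'(\R)$.\qed

\subsection{Loss of energy in the neck}

{\bf The distribution.} Let $(w,v)$ be the coordinates of $\C^2$, and let $\tau(v)$ be a function with values in the unit circle. For $|w|=1$ we consider the planes
\begin{equation}\label{T}
T(w,v):=iw\,\R\times iw\,\tau(v)\,\R .
\end{equation}
They satisfy $T^\perp=iT$. The associated reflection is $(\xi_1,\xi_2)\mapsto-(w^2\bar\xi_1,w^2\tau^2\bar\xi_2)$.

To extend it, we identify $(\xi_1,\xi_2)$ with the quaternion $\xi=\xi_1+\xi_2\mathbf j$. For $a\in\C$ let
\[
\mathbf n(a):=\frac{2a\,\mathbf j+(1-|a|^2)\,i}{1+|a|^2}.
\]
This is a unit imaginary quaternion. So $\xi\mapsto\mathbf n(a)\,\xi\,\mathbf n(b)$ is an orthogonal involution, which depends smoothly on $(a,b)\in\C^2$. For $|a|=|b|=1$ it equals $-(a\bar b\,\bar\xi_1,ab\,\bar\xi_2)$. By connectedness its fixed space always has dimension two. Given a cut-off function $\chi$, we set
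\begin{equation}\label{ext}
\Sigma(w,v)\,\xi:=\mathbf n(\chi w^2\tau)\,\xi\,\mathbf n(\chi\tau).
\end{equation}
This distribution agrees with \eqref{T} where $|w|=1$ and $\chi=1$.

\medskip
{\bf Two holomorphic functions.} For $0<r<1/2$ we set $L:=\log(1/r)$ and
\begin{align*}
W_r(z)&:=\frac{z-i}{z+i}\cdot\frac{z-ir}{z+ir},\\
\sigma_r(z)&:=\frac{1+r}{(1-r)^3}\log\frac{z+i}{z+ir}-\frac i{(1-r)^2}\Big(\frac1{z+i}+\frac r{z+ir}\Big).
\end{align*}
Both are holomorphic near $\overline{\C_+}\cup\{\infty\}$. On this set $|\im\sigma_r|\le C_0$ for an absolute constant $C_0$. By partial fractions,
\[
\sigma_r'(z)=\frac z{(z+i)^2(z+ir)^2}.
\]
On the real line it follows that
\begin{equation}\label{key}
|W_r|=1,\qquad W_r'\in iW_r\,\R,\qquad\sigma_r'(x)=\frac x{(x^2+1)(x^2+r^2)}\,W_r(x).
\end{equation}
As $W_r$ is a Blaschke product of degree two, $E(W_r)=4\pi$ and $\|W_r'\|_{L^1}=4\pi$.

In $\overline{\C_+}$ we have $|\sigma_r'|\le C\min(r^{-1},|z|^{-1},|z|^{-3})$. For $r<|z|<1$, $|\sigma_r'|$ is comparable to $|z|^{-1}$ and equals $|z|^{-1}(1+O(|z|+r/|z|))$. Hence for $1\le q\le2$
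\begin{equation}\label{norms}
\int_{\C_+}|\sigma_r'|^2=\pi L+O(1),\qquad C^{-1}L^{1/q}\le\|\sigma_r'\|_{L^{1,q}(\R)}\le CL^{1/q}.
\end{equation}

{\bf Proof of Theorem \ref{th-opt}.} Let first $m=4$. In \eqref{ext} we take $\tau(v)=v/|v|$ and a function $\chi\in C_c^\infty(\C\times(\C\setminus\{0\}))$ equal to $1$ on $\{|w|=1,\ 1/2\le|v|\le2\}$. On this set \eqref{T} is the contact structure $\ker\re(\overline{wv}\,dv)$. For $m>4$ we add a constant projection of rank $n-2$ on $\R^{m-4}$, and let $\chi$ have compact support in all the variables.

Fix $q\in[1,2]$ and $\gamma>0$. Let $r=r_k\to0$, $\eps=\eps_k:=\gamma L^{-1/q}$, and
\[
u_k:=(W_r,V_k),\qquad V_k:=e^{i\eps\sigma_r}.
\]
We have $|V_k|=1+O(\eps)$. By \eqref{key}, $V_k'=i\eps V_k\sigma_r'\in iW_rV_k\,\R$ on $\R$. So for large $k$, $u_k$ is a smooth regular horizontal $1/2$-harmonic map, and the sequence is bounded in $L^\infty$. Moreover $u_k-(1,1)=O(1/|x|)$. After a fixed translation of $\R^m$ we thus have $u_k\in H^{1/2}(\R)$.

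By \eqref{norms}, the bound \eqref{hyp} holds, and
\begin{equation}\label{Vk}
E(u_k)=4\pi+2\pi\eps^2L+o(1),\qquad\|V_k'\|_{L^{1,q'}}\ge c\,\gamma L^{1/q'-1/q}\quad(1\le q'\le2).
\end{equation}

We now identify the bubbles. Since $y|V_k'|\le C\eps\to0$, every limit of rescalings of $V_k$ is constant. At the scales $(0,1)$ and $(0,r_k)$, $W_r$ converges to $\frac{x-i}{x+i}$ and $-\frac{x-i}{x+i}$ respectively. Each of these maps has energy $2\pi$, so together they exhaust $E(W_r)$. Hence there is exactly one bubble, and the second component of the remainder is $V_k$ up to a constant. By \eqref{Vk}, \eqref{rem} fails for $s=q$.

\medskip
{\em The case $q=2$.} By \eqref{Vk}, $\En=2\pi\gamma^2$, and $\|\lh u_k\|_{L^{1,q'}}\to\infty$ for $q'<2$.

Let $h_k:=\lqu V_k$. Then $\|h_k\|_{L^2}^2\to2\pi\gamma^2$, and \eqref{quarter} gives $|h_k(x)|\le C\eps|x|^{-5/2}$ for $|x|\ge1$. All rescalings of $V_k$ tend weakly to zero in $\dot H^{1/2}$. So $h_k\one_{[-1,1]}$ is asymptotically orthogonal to $\lqu$ of any sequence of rescalings of a fixed map in $\dot H^{1/2}$. Whatever finite family of rescaled maps is subtracted from $u_k$, the squared $L^2(-1,1)$ norm of $\lqu$ of the remainder is therefore at least $2\pi\gamma^2-o(1)$.

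\medskip
{\em The case $q=1$.} For fixed $x\ne0$ we have $\sigma_r(x)=O(1)$ and $\sigma_r(rx)=L+O(1)$. So the limit map takes its values in $S^1\times\{1\}$, and the bubble in $S^1\times\{e^{i\gamma}\}$. We choose $\gamma=\pi$.\qed

\subsection{Infinitely many bubbles}

\begin{Proposition}\label{pr-inf}
There are a distribution on $\R^4$ satisfying \eqref{lip}, and regular horizontal $1/2$-harmonic maps $u_k$ of bounded energy, with the following properties. The bound \eqref{hyp} holds for every $q>1$, and infinitely many of the maps $u^j_\infty$ in Theorem \ref{th-main} are unbounded.
\end{Proposition}

{\bf Proof.} We let the width of the ribbon vary. Set $A_j:=2^j(10C_0+1)$. On the strip $\{|\im s|\le C_0\}$ define
\[
\psi_k(s):=\sum_{j=1}^k\big(A_j^2+(s-jk)^2\big)^{-1/2}.
\]
The $j$-th term has argument in $[-\pi/4,\pi/4]$ and modulus comparable to $(A_j+|\re s-jk|)^{-1}$. Its derivative is bounded by a constant times its squared modulus. Hence $|\psi_k|\le C$ and $|\psi_k'|\le C|\psi_k|^2$. If $\Psi_k$ is a primitive of $\psi_k$, it follows that
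\[
|\arg\psi_k(s)-\arg\psi_k(s')|\le C\int_{[s,s']}|\psi_k|\le C\,|\Psi_k(s)-\Psi_k(s')| .
\]

Let $r=r_k=e^{-k^3}$ and $V_k:=\Psi_k\circ\sigma_r$. We choose the primitives so that the bounded sets $V_k(\R)$ are at mutual distance at least $1$. By the last estimate and the extension theorem for real Lipschitz functions, there is a Lipschitz function $\vartheta\colon\C\to\R$ such that $\vartheta(V_k)=\arg\psi_k(\sigma_r)$ on $\R$ for all $k$.

In \eqref{ext} we take $\tau=-ie^{i\vartheta}$ and a function $\chi=\chi(w)\in C_c^\infty(\C)$ equal to $1$ on the unit circle. This distribution is Lipschitz. By \eqref{key}, $u_k:=(W_r,V_k)$ is a regular horizontal $1/2$-harmonic map.

For $r\le|x|\le1$ we have $\sigma_r(x)=\log(1/|x|)+O(1)$, and so
\[
|V_k'(x)|\le\frac C{|x|}\sum_{j=1}^k\frac1{A_j+|\log|x|+jk|}.
\]
The right-hand side is a decreasing function of $|x|$ on $(0,\infty)$. For $q>1$ its $L^{1,q}$ norm is therefore at most
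\[
C\sum_j\big\|(A_j+|\cdot|)^{-1}\big\|_{L^q(\R)}\le C_q\sum_jA_j^{1/q-1}<\infty .
\]
On the rest of $\R$, $V_k'$ is bounded in $L^1$. Thus \eqref{hyp} holds for every $q>1$. The energy is bounded by Lemma \ref{lm-HL} with $s=2$.

Fix $j\ge1$. As $k\to\infty$, $\sigma_r(e^{-jk}z)-jk\to c-\log z$ with $c=i\pi/2-1$. At this scale the terms of $\psi_k$ with index different from $j$ add up to $o(1)$. So, up to additive constants,
\[
V_k(e^{-jk}z)\to\mbox{\rm arsinh}\Big(\frac{c-\log z}{A_j}\Big),
\]
which is unbounded near $0$.

The scales $(0,e^{-jk})$, $j\ge1$, satisfy \eqref{orth}. By \eqref{rem} with $s=2$, a scale with a non-constant limit cannot be orthogonal to all the scales of Theorem \ref{th-main}. Hence each of these limits appears, up to an affine change of variable and an additive constant, as the second component of a different map $u^{j'}_\infty$.\qed

\end{document}
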